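\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{\mathcal G(n,p)}
\newcommand{\CN}{N^*}
\newcommand{\calE}{\mathcal E}

\title{A short proof for monochromatic cycle covers in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kor\'andi, Mousset, Nenadov, \v Skori\'c and Sudakov proved that if $p>n^{-1/r+\eps}$, then with high probability every $r$-edge-coloring of $\Gnp$ admits a cover of the vertices by $(100r)^8\log r$ monochromatic cycles. We give a short proof of this theorem that uses no outside results other than Chernoff's bound and Haxell's matching theorem. The proof also gives more: $200r^4$ cycles suffice, already when $p\ge C(\log n/n)^{1/r}$ for a constant $C=C(r)$. This determines the order of the threshold for a cover by boundedly many monochromatic cycles.
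\end{abstract}

\section{Introduction}

When can the vertices of an $r$-edge-colored graph be covered by monochromatic cycles\footnote{As is customary in this area, a single vertex and a single edge are regarded as cycles.} whose number is bounded in terms of $r$ alone?

For complete graphs, this line of work begins with Gerencs\'er and Gy\'arf\'as \cite{GG}, who treated paths and two colors. Gy\'arf\'as \cite{Gy} showed that $O(r^4)$ monochromatic paths cover any $r$-colored $K_n$. Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP} obtained a partition into $O(r^2\log r)$ monochromatic cycles, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS} lowered this to $O(r\log r)$ for large $n$. Other host graphs have been considered as well, including graphs of bounded independence number \cite{EM,Sa} and, recently, graphs of very high minimum degree \cite{DP}. The survey \cite{GyS} describes much of the area.

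Bal and DeBiasio \cite{BD} brought such questions to the random graph $\Gnp$. They showed that for $p\ll(\log n/n)^{1/r}$, with high probability (w.h.p.) some $r$-coloring requires an unboundedly large number of monochromatic components, and hence of cycles, to cover the vertices. In the other direction, Kor\'andi, Mousset, Nenadov, \v Skori\'c and Sudakov \cite[Theorem~1.1]{KMNSS} proved that $(100r)^8\log r$ monochromatic cycles suffice w.h.p.\ if $p>n^{-1/r+\eps}$ for a fixed $\eps>0$. They suggested that the threshold has order $(\log n/n)^{1/r}$. Buci\'c, Kor\'andi and Sudakov \cite{BKS} established this threshold for covers by components, and Brada\v c and Buci\'c \cite{BB} showed that $r^2$ components suffice there. Lang and Lo \cite{LL} obtained a partition into $O(r^4\log r)$ monochromatic cycles at the higher density $p=\Omega(n^{-1/(2r)})$.

We give a short proof of the theorem of \cite{KMNSS}, in the following stronger form.

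\begin{theorem}\label{thm:main}
For every integer $r\ge2$ there is a constant $C=C(r)$ with the following property. If $p=p(n)\ge C(\log n/n)^{1/r}$, then w.h.p.\ every $r$-coloring of the edges of $G\sim\Gnp$ contains at most $200r^4$ monochromatic cycles that together cover $V(G)$.
\end{theorem}

This contains \cite[Theorem~1.1]{KMNSS}, since $200r^4\le(100r)^8\log r$ and $n^{-1/r+\eps}\ge C(\log n/n)^{1/r}$ for large $n$. By the result of Bal and DeBiasio, the order of magnitude of $p$ is optimal.

The outline of our proof comes from \cite{KMNSS}. We first cover all but $O(1/p)$ vertices. On the remaining ones we define an auxiliary colored graph of bounded independence number, cover it by monochromatic cycles, and realize these in $G$ by Haxell's theorem. The independence number is bounded by a growth argument that originates in \cite{KMNSS} and was streamlined, for components, in \cite{BKS}.

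There are two simplifications. The main one is the definition of the auxiliary graph. In \cite{KMNSS}, its edges are certified by layered structures called towers and cascades, and much of the work goes into showing that these survive deletions and are nearly disjoint from one another. We join two vertices if they cannot be separated by a \emph{closed} set (Definition~\ref{def:closed}). Haxell's condition then follows in a few lines, and the layered structures are not needed. The second is an elementary covering lemma (Lemma~\ref{lem:cover}), which we use in both stages. It takes over the roles played in \cite{KMNSS} by a Ramsey-type lemma, a second auxiliary graph, Hall's theorem and S\'ark\"ozy's theorem \cite{Sa}.

\paragraph{Structure of the paper}
Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to two lemmas, one for each stage. Section~\ref{sec:tools} contains the covering lemma and the facts about $\Gnp$ that we need. The two stages are carried out in Sections~\ref{sec:approx} and~\ref{sec:small}, and Section~\ref{sec:conc} lists some remaining questions.

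\paragraph{Notation}
The vertex set of $\Gnp$ is $[n]=\{1,\dots,n\}$, the colors are the elements of $[r]$, and logarithms are natural. A $b$-set is a set of size $b$. For a set $S$ of vertices, $N[S]$ consists of $S$ and all neighbors of vertices of $S$, and $N_i[S]$ is defined in the same way using only edges of color $i$. We write $\CN(R,U)$ for the set of vertices of $U$ adjacent to every vertex of $R$. The independence number of $H$ is $\alpha(H)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The property in the theorem is preserved when edges are added, because a coloring of the larger graph restricts to one of the smaller graph. We may therefore assume, for the rest of the paper, that
\[ p=C(\log n/n)^{1/r} \qquad\text{and}\qquad G\sim\Gnp, \]
where $C$ is sufficiently large in terms of $r$, and $n$ is large. In particular $p\to0$, $1/p=o(n)$ and $np^r\ge C\log n$.

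\begin{lemma}\label{lem:approx}
W.h.p., every $r$-coloring of the edges of $G$ contains at most $100r^3$ monochromatic cycles that cover all but at most $25r^2/p$ vertices.
\end{lemma}

\begin{lemma}\label{lem:small}
Let $U\subseteq[n]$ be a fixed set with $|U|\ge n/3$. W.h.p., in every $r$-coloring of the edges of $G$, every set $Q\subseteq[n]\setminus U$ with $|Q|\le 25r^2/p$ can be covered by at most $72r^4$ monochromatic cycles.
\end{lemma}

Before exposing $G$, split $[n]$ into two sets $U_1,U_2$ of size at least $n/3$. Given a coloring, let $Q$ be the set left uncovered by Lemma~\ref{lem:approx}. Apply Lemma~\ref{lem:small} to $Q\cap U_1$ with $U=U_2$, and to $Q\cap U_2$ with $U=U_1$. Altogether we use at most $100r^3+144r^4\le200r^4$ cycles, which proves Theorem~\ref{thm:main}.

\section{Tools and preliminaries}\label{sec:tools}

We will find disjoint paths by means of the following extension of Hall's theorem.

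\begin{theorem}[Haxell \cite{Ha}]\label{thm:haxell}
Let $\calE_1,\dots,\calE_t$ be families of non-empty subsets of a finite set $U$, each subset having size at most $h$. Suppose that for every non-empty $J\subseteq[t]$ and every $Y\subseteq U$ with $|Y|\le(2h-1)(|J|-1)$, some member of $\bigcup_{j\in J}\calE_j$ is disjoint from $Y$. Then there are pairwise disjoint sets $E_1\in\calE_1,\dots,E_t\in\calE_t$.
\end{theorem}

The theorem is often stated for sets of size exactly $h$. The form above follows by padding each set with new elements of its own.

\subsection{A covering lemma}

\begin{lemma}\label{lem:cover}
Let $B$ be a graph, let $W\subseteq V(B)$, and let $k,m$ be positive integers. Suppose that $|N[S]|\ge3|V(B)|/k$ for every $m$-set $S\subseteq W$. Then $B$ contains at most $k$ cycles that cover all but at most $2km$ vertices of $W$.
\end{lemma}

The cycles are found one at a time by the next claim. It is a variant of the depth-first search argument that Krivelevich \cite{Kr} used to find a long cycle in a locally expanding graph.

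\begin{claim}\label{cl:cycle}
Let $B$ be a graph and let $A\subseteq V(B)$ with $|A|\ge m\ge1$. Then there are sets $D,Z\subseteq V(B)$ such that
\[ m\le|D\cap A|\le2m \qquad\text{and}\qquad N[D]\subseteq D\cup Z, \]
and $Z$ is either empty or the vertex set of a cycle with at least two vertices.
\end{claim}

\begin{proof}
Call $|X\cap A|$ the \emph{weight} of a vertex set $X$. If all components of $B$ have weight at most $m$, take $Z=\emptyset$ and let $D$ be a minimal union of components of total weight at least $m$.

Otherwise, call a path $P=v_1\dots v_t$ \emph{good} if the components of $B-V(P)$ that contain a neighbor of $v_t$ have total weight at least $m$. Any single vertex in a component of $B$ of weight more than $m$ is a good path. Let $P$ be a longest good path. Each component $K$ of $B-V(P)$ containing a neighbor $v$ of $v_t$ has weight at most $m$: every component of $K-v$ contains a neighbor of $v$, so otherwise $v_1\dots v_tv$ would be good. Let $D$ be a minimal union of such components of total weight at least $m$. Then $D$ has weight at most $2m$, and $N[D]\subseteq D\cup V(P)$.

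Let $v_j$ be the first vertex of $P$ with a neighbor in $D$. Some component in $D$ contains a neighbor of $v_j$ and a neighbor of $v_t$. A path between these two neighbors closes $v_j\dots v_t$ into a cycle (if $j=t$, take a single edge from $v_t$ to $D$). Let $Z$ be the vertex set of this cycle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
For $A\subseteq W$ put $\Phi(A)=|N[A]|+2|A|$, so that $0\le\Phi(A)\le3|V(B)|$. Start with $A=W$, and repeat the following round as long as $|A|\ge m$. Apply Claim~\ref{cl:cycle} to the spanning subgraph of $B$ formed by the edges that meet $A$, keep the cycle on $Z$ if there is one, and replace $A$ by $A'=A\setminus(D\cup Z)$. The round discards at most $2m$ vertices of $A$ without covering them.

Let $S$ be an $m$-subset of $D\cap A$. Subsets of $A$ have the same neighbors in the subgraph as in $B$. Hence $N[S]\subseteq D\cup Z$ and $N[A']\cap D=\emptyset$, which gives $N[S]\setminus Z\subseteq N[A]\setminus N[A']$. Also $|Z|\le2|Z\cap A|$, because every edge of the cycle meets $A$. Therefore
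\[ \Phi(A)-\Phi(A')\ \ge\ |N[S]\setminus Z|+|Z|\ \ge\ |N[S]|\ \ge\ 3|V(B)|/k. \]
So there are at most $k$ rounds. Fewer than $m$ vertices remain at the end, and none remain if there were exactly $k$ rounds. In either case at most $2km$ vertices of $W$ are uncovered.
\end{proof}

The case $m=1$ yields a version of S\'ark\"ozy's theorem \cite{Sa} in which the cycles may overlap.

\begin{lemma}\label{lem:indep}
Every $r$-edge-colored graph $H$ with $\alpha(H)\le a$ can be covered by at most $9r^2\binom{a+1}{2}$ monochromatic cycles.
\end{lemma}

\begin{proof}
We use induction on $a$; for $a=0$ there are no vertices. Let $h=|V(H)|$ and let $L$ be the set of vertices $v$ with $|N[\{v\}]|<h/a$. An independent $a$-set $I\subseteq L$ would have $|N[I]|<h$, so it would extend to a larger independent set of $H$. Thus $\alpha(H[L])\le a-1$, and $9r^2\binom a2$ monochromatic cycles cover $L$.

Every other vertex lies in one of the sets $W_i=\{v:|N_i[\{v\}]|\ge h/(ar)\}$, $i\in[r]$. Apply Lemma~\ref{lem:cover} to $W_i$ in the spanning subgraph of color $i$, with $m=1$ and $k=3ar$, and take each uncovered vertex as a cycle by itself. This covers $W_i$ by $9ar$ cycles. In total we use at most $9r^2\binom a2+9ar^2=9r^2\binom{a+1}2$ cycles.
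\end{proof}

\subsection{Properties of random graphs}

We use Chernoff's bound \cite[Theorem~2.1]{JLR} in the following form: if $X$ is binomial with mean $\lambda$ and $0\le t\le\lambda$, then
\[ \Pr[X\le\lambda-t]\le e^{-t^2/(2\lambda)}\qquad\text{and}\qquad\Pr[X\ge\lambda+t]\le e^{-t^2/(3\lambda)}. \]
The first lemma says that common neighborhoods overlap very little. Its proof is the same calculation as that of \cite[Lemma~3.10]{KMNSS}.

\begin{lemma}\label{lem:nbhd}
Fix $b\in[r]$ and $\theta\in(0,1)$, and suppose that $C$ is large in terms of $r$ and $\theta$. Let $U\subseteq[n]$ be a fixed set with $|U|\ge n/3$, and put $d=|U|p^b$. Then w.h.p.\ $G$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every $b$-set $R\subseteq[n]$ satisfies $|\CN(R,U)|\ge3d/4$.
\item If $R_1,\dots,R_s\subseteq[n]$ are distinct $b$-sets with $s\le\theta/(4p)$, and $A_j\subseteq\CN(R_j,U)$ are sets of size at least $\theta d$, then $|A_1\cup\dots\cup A_s|\ge\theta ds/2$.
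\end{enumerate}
\end{lemma}

\begin{proof}
We show that w.h.p., for every $b$-set $R$ and all distinct $b$-sets $R_1,\dots,R_s$ with $1\le s\le\theta/(4p)$,
\begin{equation}\label{eq:two}
|\CN(R,U)|\le(1+\theta/4)d \qquad\text{and}\qquad \Big|\bigcup_{j=1}^s\CN(R_j,U)\Big|\ge(1-\theta/4)sd.
\end{equation}
The case $s=1$ then gives (a). For (b), each $A_j$ omits at most $(1-3\theta/4)d$ vertices of $\CN(R_j,U)$, so $|\bigcup_jA_j|\ge(1-\theta/4)sd-(1-3\theta/4)sd=\theta ds/2$.

As $d\ge(C/3)\log n$, we may assume that $\theta^2d/288\ge2r\log n$. The size of $\CN(R,U)$ is dominated by a binomial variable of mean $d$, so the first inequality in \eqref{eq:two} fails for a given $R$ with probability at most $e^{-\theta^2d/48}\le n^{-2r}$.

Now fix $R_1,\dots,R_s$. All but at most $rs=o(n)$ vertices of $U$ lie outside these sets. Such vertices belong to $\bigcup_j\CN(R_j,U)$ independently and with the same probability. This probability is at most $sp^b$, and by inclusion--exclusion it is at least
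\[ sp^b-\binom s2p^{b+1}\ge(1-\theta/8)sp^b. \]
The number of them in the union is thus binomial, with mean between $(1-\theta/6)sd$ and $sd$. Taking $t=\theta sd/12$, we see that the second inequality in \eqref{eq:two} fails with probability at most $e^{-\theta^2sd/288}\le n^{-2rs}$. A union bound over the at most $n^{rs}$ families of each size $s$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:edge}
W.h.p., $G$ has an edge between any two disjoint sets of size at least $3(\log n)/p$.
\end{lemma}

\begin{proof}
With $t=\lceil3(\log n)/p\rceil$, the failure probability is at most $n^{2t}e^{-pt^2}\le n^{-t}$.
\end{proof}

\section{Approximate covering -- proof of Lemma \ref{lem:approx}}\label{sec:approx}

Assume that $G$ satisfies Lemma~\ref{lem:nbhd} with $b=1$, $\theta=1/(2r)$ and $U=[n]$, so that $d=np$. Fix a coloring, and let $W_i$ be the set of vertices with at least $\theta d$ neighbors in color $i$. By part~(a), the sets $W_1,\dots,W_r$ cover $[n]$. Put $m=\lfloor1/(8rp)\rfloor$. Part~(b), applied to the color-$i$ neighborhoods, shows that every $m$-set $S\subseteq W_i$ satisfies
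\[ |N_i[S]|\ \ge\ \frac{\theta dm}{2}\ =\ (1-o(1))\frac{n}{32r^2}\ \ge\ \frac{3n}{100r^2}. \]
By Lemma~\ref{lem:cover} with $k=100r^2$, at most $100r^2$ cycles of color $i$ cover all but at most $200r^2m\le25r/p$ vertices of $W_i$. Summing over the colors proves the lemma.\qed

\section{Covering a set of size $O(1/p)$ -- proof of Lemma \ref{lem:small}}\label{sec:small}

\subsection{Proof overview}

We will join vertices of $Q$ by short monochromatic paths through $U$. The difficulty is to keep these paths disjoint. The search for a path starts in the common neighborhood of an $r$-set, which has only about $d=|U|p^r$ vertices, and other paths could occupy all of them.

We deal with this by giving up on any $r$-set whose common neighborhood is noticeably blocked, and adding it to the set of forbidden vertices. When nothing more needs to be added, the forbidden set is \emph{closed}. Closed sets have two useful features. First, a bounded number of them cannot stop the growth argument of \cite{KMNSS,BKS}; this gives Claim~\ref{cl:alpha}. Second, a small set $Y$ becomes closed after adding only $O(|Y|/d)$ vertices. Since $d$ is much larger than the length of our paths, few of their endpoints are lost, and this gives Claim~\ref{cl:realize}.

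Enlarging a deleted set to restore expansion is a familiar device (see, for instance, \cite{Mo}), and so is the use of Haxell's theorem for routing in expanders (see \cite{BHHS}). Here the point is to build closed sets into the definition of the auxiliary graph.

\subsection{Closed sets and the auxiliary graph}

Let $W=[n]\setminus U$, and set
\[ \theta=\frac1{16r^3},\qquad d=|U|p^r,\qquad m=\Big\lfloor\frac{\theta}{4p}\Big\rfloor,\qquad \ell=\lceil\log n\rceil,\qquad M=\frac{200r^2}{\theta}. \]
Since $d\ge(C/3)\log n$ and $C$ is large, we have
\begin{equation}\label{eq:large}
\theta d/2>4M\ell+r \qquad\text{and}\qquad \theta dm/2\ge3(\log n)/p.
\end{equation}
Assume that $G$ satisfies Lemma~\ref{lem:nbhd} with $b=r$ and this $\theta$, as well as Lemma~\ref{lem:edge}. Fix an $r$-coloring of its edges. The rest of the argument is deterministic.

\begin{definition}[Closed sets and links]\label{def:closed}
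A set $Y\subseteq[n]$ is \emph{closed} if $|\CN(R,U)\cap Y|<\theta d$ for every $r$-set $R\subseteq[n]$ with $R\not\subseteq Y$.

An \emph{$i$-connector} of two distinct vertices $v,w\in W$ is a $v$-$w$ path of color $i$ that has at least one and at most $2\ell$ inner vertices, all of them in $U$. We call $v$ and $w$ \emph{$i$-linked} if for every closed set $Y$ with $v,w\notin Y$, they have an $i$-connector that avoids $Y$.
\end{definition}

Let $H$ be the graph on $W$ in which two vertices are adjacent if they are $i$-linked for some $i$. Give each edge one such color $i$.

\begin{claim}\label{cl:alpha}
We have $\alpha(H)\le4r-3$.
\end{claim}

\begin{claim}\label{cl:realize}
If a monochromatic cycle of $H$ has at most $25r^2/p$ vertices, then all of them lie on one monochromatic cycle of $G$.
\end{claim}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $Q\subseteq W$ with $|Q|\le25r^2/p$. By Claim~\ref{cl:alpha} and Lemma~\ref{lem:indep}, at most $9r^2\binom{4r-2}{2}\le72r^4$ monochromatic cycles of $H[Q]$ cover $Q$. Apply Claim~\ref{cl:realize} to each of them.
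\end{proof}

\subsection{Proof of Claim \ref{cl:alpha}}

Suppose that $X\subseteq W$ is an independent set of $H$ of size $4r-2$. For each pair $\{v,w\}\subseteq X$ and each color $i$, choose a closed set $Y_{\{v,w\},i}$ that contains neither $v$ nor $w$ but meets all their $i$-connectors. For $v\in X$ let $Y_v=\bigcup_{w,i}Y_{\{v,w\},i}$. Then $v\notin Y_v$. Moreover, $Y_v$ is a union of fewer than $4r^2$ closed sets, so
\begin{equation}\label{eq:union}
|\CN(R,U)\cap Y_v|\le4r^2\theta d=\frac d{4r}\qquad\text{for every $r$-set }R\not\subseteq Y_v.
\end{equation}

Say that $v\in X$ \emph{reaches} $u$ in color $i$ within $k$ steps if there is a $v$-$u$ path of color $i$ and length at most $k$ whose vertices other than $v$ all lie in $U\setminus Y_v$. In particular, $v$ reaches itself in every color. We have the following.
\begin{itemize}
\item[$(*)$] If distinct $v,w\in X$ reach $u,u'\in U$, respectively, in color $i$ within $\ell$ steps, then $u\ne u'$ and $uu'$ is not an edge of color $i$.
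\end{itemize}
Indeed, otherwise the two paths combine into a $v$-$w$ walk of color $i$, and this walk contains an $i$-connector avoiding $Y_{\{v,w\},i}$.

Split $X$ into two sets $X',X''$ of size $2r-1$. Let $F_0$ consist of a single vertex of $X'$. For $k\ge1$, let $F_k$ be the set of all $u\in U$ such that, for every color $i$, some vertex of $X'$ reaches $u$ in color $i$ within $k$ steps. We show that
\begin{equation}\label{eq:grow}
|F_{k+1}|\ge\frac{\theta d}{2}\min\{|F_k|,m\}\qquad\text{for }0\le k<\ell.
\end{equation}

Let $u\in F_k$, and choose $v_1,\dots,v_r\in X'$ such that $v_i$ reaches $u$ in color $i$ within $k$ steps. (If $k=0$, all of them equal $u$.) Choose an $(r-1)$-set $T\subseteq X'\setminus\{v_1,\dots,v_r\}$, and define
\[ R_u=T\cup\{u\},\qquad A_u=\CN(R_u,U)\setminus\bigcup_{v\in T\cup\{v_1,\dots,v_r\}}Y_v. \]
The $r$-set $R_u$ is contained in none of the sets $Y_v$ removed here, because $v\notin Y_v$ for $v\in T$, and $u\notin Y_{v_i}$ for $i\in[r]$. So Lemma~\ref{lem:nbhd}(a) and \eqref{eq:union} give
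\[ |A_u|\ge\frac{3d}4-2r\cdot\frac d{4r}\ge\theta d. \]

Next we check that $A_u\subseteq F_{k+1}$. Let $z\in A_u$. Each $v\in T$ reaches $z$ in the color of the edge $vz$ in one step. If the edge $uz$ has color $c$, then $v_c$ reaches $z$ in color $c$ within $k+1$ steps. The $r$ vertices of $T\cup\{v_c\}$ are distinct, so by $(*)$ these $r$ colors are distinct. Hence every color occurs, and $z\in F_{k+1}$.

The sets $R_u$ with $u\in F_k$ are distinct, since $R_u\cap U=\{u\}$ when $k\ge1$. Applying Lemma~\ref{lem:nbhd}(b) to $\min\{|F_k|,m\}$ of them proves \eqref{eq:grow}.

As $\theta d/2\ge3$, it follows that $|F_{\ell-1}|\ge\min\{3^{\ell-1},m\}=m$. One more application of \eqref{eq:grow}, together with \eqref{eq:large}, gives $|F_\ell|\ge3(\log n)/p$. The same bound holds for the set $F''_\ell$ defined from $X''$ in place of $X'$. By $(*)$, the sets $F_\ell$ and $F''_\ell$ are disjoint, and no edge of any color joins them. This contradicts Lemma~\ref{lem:edge}.\qed

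\subsection{Proof of Claim \ref{cl:realize}}

Let $v_1\dots v_t$ be a cycle of color $i$ in $H$ with $t\le25r^2/p$. We may assume that $t\ge2$, and we put $v_{t+1}=v_1$. For $j\in[t]$, let $\calE_j$ be the family of the sets of inner vertices of the $i$-connectors of $v_j$ and $v_{j+1}$. Pairwise disjoint representatives of $\calE_1,\dots,\calE_t$ give a cycle of color $i$ in $G$ through $v_1,\dots,v_t$. So it suffices to verify the hypothesis of Theorem~\ref{thm:haxell} with $h=2\ell$.

Let $J\subseteq[t]$ be non-empty, and let $Y_0\subseteq U$ with $|Y_0|\le4\ell|J|$. Put $s=\lceil|J|/M\rceil$, and note that $s\le\theta/(8p)+1\le m$. Start with $Y=Y_0$. As long as $Y$ is not closed, choose an $r$-set $R\not\subseteq Y$ with $|\CN(R,U)\cap Y|\ge\theta d$, and add $R$ to $Y$. No $r$-set can be chosen twice. If the process ran for $s$ steps, then at that moment Lemma~\ref{lem:nbhd}(b), applied to the sets $\CN(R,U)\cap Y$, would give
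\[ \theta ds/2\ \le\ |Y|\ \le\ 4\ell|J|+rs\ \le\ (4M\ell+r)s, \]
contrary to \eqref{eq:large}.

The process therefore ends with a closed set $Y\supseteq Y_0$ after adding at most $r(s-1)<r|J|/M\le|J|/2$ vertices. Only added vertices can lie in $Y\cap W$, and each of them is in $\{v_j,v_{j+1}\}$ for at most two indices $j$. Hence $v_j,v_{j+1}\notin Y$ for some $j\in J$. These two vertices are $i$-linked, so some member of $\calE_j$ is disjoint from $Y$, and in particular from $Y_0$.\qed

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} answers the question about the threshold raised in \cite{KMNSS}. Our argument does not settle the other two questions asked there.
\begin{itemize}
\item The cycles we find may overlap. Lang and Lo \cite{LL} obtained vertex-disjoint cycles for $p=\Omega(n^{-1/(2r)})$, and conjectured that the threshold for this stronger property also has order $(\log n/n)^{1/r}$.
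\item Near the threshold, $\Omega(r^2)$ monochromatic components can be necessary \cite{BKS}. The optimal number of cycles there thus lies between $\Omega(r^2)$ and $O(r^4)$. In our proof the fourth power comes from Lemma~\ref{lem:indep}, which uses nothing about $H$ except its independence number. It would be interesting to know whether $O(r^2)$ cycles suffice.
\end{itemize}

\end{document}
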